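# Minimum perimeter polygons are hard on an array of octagons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Minimum Perimeter Polygon problem is NP-hard, even for polynomially bounded integer coordinates. The hard instances are the vertices of a rectangular array of octagons and are given by one formula. We also give a short, independent proof that the problem has a 3-approximation.

## 1. Introduction

A *polygon on* a finite set $V\subset\mathbb R^2$ is a compact connected region bounded by pairwise disjoint simple closed polygonal curves whose vertices are exactly the points of $V$. Thus one curve encloses all the others, which bound the holes and are not nested. Every curve has at least three vertices. The *Minimum Perimeter Polygon* problem (MPP) asks for a polygon on $V$ of least total boundary length, which we denote by OPT.

**Previous results.** Fekete et al. [1] proved that MPP is NP-hard, and also gave a 3-approximation. I know of no proofs other than theirs. The descriptions below refer to their arXiv text.

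Their hardness proof reduces from planar vertex cover. It uses vertex, edge and split gadgets, small blocking triangles in the faces, a large enclosing triangle, and a hierarchy of length scales. Its correctness depends on case analyses of the cheap cycle covers of the gadgets.

**What is new.** The main contribution is a simpler proof of the hardness theorem, in the following explicit form.

> **Theorem 1.** Given $V\subset\mathbb Z^2$ and an integer $B$, it is NP-hard to decide whether some polygon on $V$ has perimeter at most $B$. This holds even if all numbers are bounded by a polynomial in $|V|$.

The proof (Section 2) repeats one eight-point pattern over a full rectangular grid. It needs no wires, splitters, blockers or enclosing frame. The only metric argument is that a point can do no better than use its two nearest neighbours. A junction that either joins or separates four pieces is a known device in Hamiltonicity reductions; see Demaine and Rudoy [5].

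Section 3, which is not needed for Theorem 1, simplifies the other theorem of [1].

> **Theorem 2.** MPP has a polynomial-time 3-approximation on point sets not contained in a line.

There a parity invariant replaces the nesting forest and the weakly simple polygons of [1], and a greedy rule replaces weighted matching.

## 2. Proof of Theorem 1

### The source problem

For a finite set $S\subset\mathbb Z^2$, let $G[S]$ be the graph on $S$ that joins points at distance 1. We reduce from feedback vertex set in grid graphs:

> Given $S\subseteq\{2,\dots,m-2\}^2$, with $m$ in unary, and $1\le k\le |S|$, is there a set $X\subseteq S$ with $|X|\le k$ such that $G[S\setminus X]$ is a forest?

This problem is NP-hard by two classical facts.

* Feedback vertex set is NP-hard in planar graphs of maximum degree 4 (Speckenmeyer [2]; see also [3]). The appendix derives this in a few lines from planar vertex cover.
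* Such a graph can be drawn without crossings, in polynomial time, on a grid of polynomial size, with vertices at grid points and edges along grid lines [4].

Scale the drawing by 2 and let $S$ be the set of lattice points on it. Then $G[S]$ is a subdivision of the graph, and subdividing edges does not change the minimum size of a feedback vertex set.

### The point set

Divide the rectangle $[0,32m]\times[0,28m]$ into $m\times m$ cells of size $32\times28$. Call each $z=(i,j)\in\{0,\dots,m\}^2$ a *junction* and place it at $c_z=(32i,28j)$. Put

$$\lambda_z=1-\frac1{80k}\quad\text{if } z\in S,\qquad \lambda_z=1\quad\text{otherwise.}$$

Let $V$ consist of those of the points

$$c_z+\bigl(\pm(5+8\lambda_z),\ \pm5\bigr),\qquad c_z+\bigl(\pm5,\ \pm(5+6\lambda_z)\bigr)$$

that lie in the rectangle, for all junctions $z$ and all choices of signs. This is the whole construction.

It looks like a city map. The eight points in a cell span a *block*, a $22\times18$ rectangle with its corners cut off. We call the axis-parallel sides of a block *walls* and its slanted sides *bevels*. The eight points of an interior junction span an octagonal *plaza*, which touches four blocks along their bevels. A *bridge* is an axis-parallel segment of length 10 between two points of $V$ belonging to the same junction.

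```
      block   |       |   block
              o . . . o
            /           \
   -------o               o-------      | -   walls
          :     plaza     :             / \   bevels
   -------o               o-------      . :   bridges
            \           /
              o . . . o
      block   |       |   block
```

The segments from a point of $V$ to the other points of $V$ are as follows.

| segment | length |
|---|---|
| exactly one wall | in $[6,7]$ |
| exactly one bevel | $10\lambda_z\in[9,10]$ |
| at most one bridge | $10$ |
| all others | more than $11$ |

Only the last row needs checking. Two points of the same junction that span neither a bevel nor a bridge differ by at least $10+6\lambda_z>11$ in some coordinate.

Now take points of junctions in different columns. Their $x$-coordinates differ by at least $32-13-5=14$, unless both points are of the first form in the definition of $V$. In that case their $x$-coordinates differ by at least 6, and their $y$-coordinates lie in $28\mathbb Z\pm5$, so they are equal or differ by at least 10. Since $6^2+10^2>11^2$, only the two ends of a wall can be within distance 11. The same argument applies to different rows, with $28-11-5=12$.

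### The candidate solutions

Let $L$ be the total perimeter of the blocks. For a set $Y$ of interior junctions, let $R(Y)$ be the union of all blocks and the plazas at $Y$.

The boundary of $R(Y)$ consists of all walls, the bridges at junctions in $Y$, and the bevels at all other junctions. These segments form disjoint simple closed curves with vertex set $V$. Hence $R(Y)$ is a polygon on $V$ exactly when it is connected. Its perimeter is

$$L+\sum_{z\in Y}4\,(10-10\lambda_z)\;=\;L+\frac{|Y\cap S|}{2k}.\tag{1}$$

**Lemma 3.** Every polygon on $V$ of perimeter at most $L+\frac12$ equals $R(Y)$ for some $Y$.

*Proof.* Define the *excess* of a point as the total length of its two polygon edges minus the total length of its wall and bevel. By the table, every excess is nonnegative. The excesses sum to $2(\text{perimeter}-L)\le1$, so each is at most 1.

A point that does not use its wall has excess at least $10-7>1$. A point that uses its wall but neither its bevel nor a bridge has excess more than $11-10=1$. So all walls are used, and the remaining edges form a perfect matching of $V$ by bevels and bridges.

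At an interior junction the bevels and bridges form an alternating 8-cycle, so the matching takes all four bevels or all four bridges. At a border junction they form a single bevel or a path bevel–bridge–bevel, so the matching takes the bevels. Thus the polygon has the same boundary as some $R(Y)$, and the boundary determines the region by the even–odd rule. ∎

**Lemma 4.** Let $Z$ be the set of interior junctions not in $Y$.

(a) If $R(Y)$ is connected, then $G[Z]$ is a forest.

(b) If $G[Z]$ is a forest and $Z\subseteq S$, then $R(Y)$ is connected.

*Proof.* (a) Draw a cycle of $G[Z]$ along the sides of the cells. This closed curve misses $R(Y)$, and it has blocks both inside and outside.

(b) Since $Z\subseteq S$, all interior junctions in rows or columns $1$ and $m-1$ belong to $Y$. So the blocks in the border cells lie in one component of $R(Y)$.

Suppose there is another component, and colour the cells of its blocks red. The cell sides that separate a red cell from a non-red cell form a nonempty graph with all degrees even. This graph therefore contains a cycle. The junctions on the cycle are interior, because no border cell is red. None is in $Y$, because its plaza would join a red block to a non-red block. So the cycle lies in $G[Z]$, a contradiction. ∎

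### Conclusion

We claim that $(S,k)$ is a yes-instance if and only if some polygon on $V$ has perimeter at most $L+\frac12$.

Suppose $X\subseteq S$, $|X|\le k$, and $G[S\setminus X]$ is a forest. Let $Y$ consist of all interior junctions outside $S\setminus X$. Then $R(Y)$ is a polygon by Lemma 4(b). Since $Y\cap S=X$, its perimeter is at most $L+\frac12$ by (1).

Conversely, a polygon of perimeter at most $L+\frac12$ equals some $R(Y)$ by Lemma 3. Put $X=Y\cap S$. Then $|X|\le k$ by (1), and $G[S\setminus X]$ is a forest by Lemma 4(a).

Finally, $|V|=8m^2$ and $k\le m^2$. After scaling by $80k$, the coordinates and the bound $L+\frac12$ are polynomially bounded integers. This proves Theorem 1. ∎

The regions $R(Y)$ have no straight angles, so the theorem holds whether or not straight angles are allowed at vertices.

## 3. Proof of Theorem 2

Let $V$ be a set of $n$ points, not all on a line. Collinear triples are permitted, and so are straight angles. We first find a cheap forest and then untangle it into a polygon.

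### A cheap forest

The following greedy rule is of the type studied in [8, 9].

**Lemma 5.** One can find in polynomial time a spanning forest $F$ on $V$, of length at most OPT, in which no component lies on a line.

*Proof.* Start with no edges. While some component lies on a line, add a shortest segment among all those joining such a component to another component. Let $e_1,\dots,e_s$ be the segments added.

Each step reduces the number of collinear components, so there are at least $s-i+1$ of them just before $e_i$ is added. No boundary curve of an optimal polygon lies on a line. Hence at least two of the polygon's edges leave each of these components, and all such edges are at least as long as $e_i$. An edge leaves at most two components, so the polygon has at least $s-i+1$ edges that are at least as long as $e_i$.

We can therefore charge $e_s,e_{s-1},\dots,e_1$ in turn to distinct polygon edges of no smaller length. ∎

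### Untangling

From now on an *edge* is a segment between two points of $V$ that contains no third one. Other segments are subdivided. A *system* is a family of closed walks along edges, one of which is called *outer*, such that:

1. Every point of $V$ is visited, and no walk lies on a line.
2. If a walk does not visit $p\in V$, then its winding number around $p$ is odd if the walk is outer, and even otherwise.

The walks may cross, touch and overlap freely.

Take the boundary of the convex hull of $V$ as the outer walk. Its length is at most OPT. For each tree of $F$, add a closed walk that traverses each of its edges twice. This gives a system of length at most $3\,\mathrm{OPT}$. So Theorem 2 follows from the next lemma.

**Lemma 6.** Any system can be turned, in polynomial time, into the boundary of a polygon on $V$ of no greater length.

The tightening step below is the one used in [1]. The potential is that of van Leeuwen and Schoone [7].

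*Proof.* The parity of a winding number is the parity of the number of crossings with a generic ray. So condition 2 survives reversing a closed subwalk. It also survives concatenating two walks at a common point, where the result is outer if one of the two was.

Call a pass $a,v,b$ of a walk, with $a,b\in V$, *bent* if $v$ is not on the segment $ab$. This includes the U-turn $a=b$. To *tighten* a bent pass, replace it by the chain from $a$ to $b$ that faces $v$ on the boundary of

$$\operatorname{conv}\bigl((V\cap\triangle avb)\setminus\{v\}\bigr).$$

For $a=b$ the chain is a single point. The chain is convex and lies in the triangle, so it is no longer than the pass. The region swept contains no point of $V$ except those on the chain and possibly $v$. Hence tightening preserves conditions 1 and 2, provided that $v\notin V$ or the same walk visits $v$ again.

Apply the following moves as long as possible.

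* **Merge.** If two walks share a vertex, concatenate them there.
* **Uncross.** Suppose two edges cross at a point $v\notin V$. If they belong to different walks, concatenate the walks at $v$. Otherwise reverse the subwalk between the two passes through $v$. Either way, one walk now has two bent passes through $v$, bounding opposite wedges. Tighten both.
* **Shortcut.** Suppose a walk visits $v\in V$ more than once. If one of these passes is bent, tighten it. If two of them are straight and lie on different lines, reverse the subwalk between them, which makes both bent, and tighten one.

*The number of moves.* Lines avoiding $V$ split $V$ in $O(n^2)$ different ways. For each such split, count the edges of the system that join the two parts, with multiplicity. Let $\Phi$ be the sum of these counts. It is polynomially bounded at the start, and it is always at least the number of edges.

Consider a tightening and a line avoiding $V$ and $v$. The line crosses the new chain at most twice, with the same parity as it crossed the pass, and not at all if it missed the pass. So no count increases.

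In a shortcut, a line separating $v$ from the chain loses two crossings. In an uncrossing, take a line through $v$ that separates the two wedges and meets them only at $v$, and shift it slightly. It crossed both old edges and misses both new chains. So these two moves strictly decrease $\Phi$. A merge preserves $\Phi$ and decreases the number of walks, which no move increases. Hence there are polynomially many moves, each taking polynomial time.

*The final system.* When no move applies, different walks share no vertex and no edges cross.

Suppose some walk still visits a vertex twice. Both passes are straight and lie on one line $\ell$. Follow the two strands along $\ell$ in either direction. At the next vertex they either join in a U-turn or form two distinct passes, which must again be straight. So the strands eventually join at both ends, and the walk lies on $\ell$. This contradicts condition 1.

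The walks are therefore pairwise disjoint simple closed curves with vertex set $V$. By condition 2, the outer curve encloses all the others, and none of the others encloses another. So they bound a polygon on $V$. ∎

## Appendix: the source problem from planar vertex cover

For completeness we prove Speckenmeyer's theorem [2]. Like his proof, this one doubles edges and replaces vertices by small gadgets. Vertex cover is NP-hard in planar graphs $G$ of maximum degree 3 [6].

Replace each vertex $v$ of degree $d$ by a path $a_0x_1a_1\cdots x_da_d$ and an apex $v$ adjacent to every $a_i$. The *ports* $x_i$ correspond to the edges at $v$ in cyclic order. For each edge of $G$, join its two ports by two parallel edges. The resulting multigraph $H$ is planar and has maximum degree at most 4. We claim that

$$\operatorname{fvs}(H)=\operatorname{vc}(G)+|E(G)|,$$

where fvs and vc are the minimum sizes of a feedback vertex set and a vertex cover.

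Given a vertex cover $C$, delete the apexes in $C$ and one port of each edge, choosing the port at the end outside $C$ if there is one. The gadgets are now disconnected from one another, and each has lost its apex or all its ports. So a forest remains.

Conversely, let $X$ be a feedback vertex set of $H$. Let $C$ be the set of vertices of $G$ whose gadgets contain a non-port member of $X$. The set $X$ contains a port of every edge, because of the parallel edges. It contains both ports of every edge not covered by $C$, because of the cycles $v\,a_{i-1}x_ia_i$. If there are $u$ uncovered edges, then

$$|X|\ \ge\ |C|+u+|E(G)|\ \ge\ \operatorname{vc}(G)+|E(G)|.$$

Subdividing the parallel edges makes $H$ simple. ∎
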